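\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{problem}{Problem}

\numberwithin{equation}{section}

\newcommand{\bx}{\mathbin{\square}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\mathsf{a}}
\newcommand{\pb}{\mathsf{b}}
\newcommand{\pc}{\mathsf{c}}
\newcommand{\SD}{$(\mathrm{SD}_{\wedge})$}
\DeclareMathOperator{\J}{J}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{Lattice varieties closed under tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 1999, G.~Gr\"atzer and F.~Wehrung asked which varieties of lattices
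are closed under the tensor product of join-semilattices with zero. We
prove that \emph{there are only three: the trivial variety, the variety
of distributive lattices, and the variety of all lattices}. The answer
is the same for the box product. It remains the same if we only require
the variety to contain \emph{some} sub-tensor product of any two of its
finite members.

We also obtain three embedding theorems. \emph{A finite lattice embeds
into a tensor power of the pentagon $N_5$ iff it is lower bounded, and
into a box power of $N_5$ iff it is bounded. Every finite lattice is
isomorphic to an interval of a tensor power of the diamond $M_3$.}
\end{abstract}

\maketitle

\section{Introduction}

Two lattices $A$ and $B$ with zero have a tensor product $A\otimes B$ as
join-semilattices with zero; see G.~A. Fraser \cite{Fr} and
G.~Gr\"atzer, H.~Lakser, and R.~W. Quackenbush \cite{GLQ}. If $A$ and
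$B$ are finite, then $A\otimes B$ is a finite lattice. This construction
preserves distributivity, but it does not preserve modularity.

Problem~1 of G.~Gr\"atzer and F.~Wehrung \cite{GWmod} asks which lattice
varieties are closed under tensor product. They give three
interpretations of the question. Under each of them, the trivial variety
$\mathbf{T}$, the variety $\mathbf{D}$ of distributive lattices, and the
variety $\mathbf{L}$ of all lattices are closed. They observe that no
other finitely generated variety is closed, and they leave the general
case open in all three forms.

We solve this problem. Only finite factors occur in the solution, so it
does not matter how closure is interpreted for infinite ones, whose
tensor product need not be a lattice.

The choice of the product does not matter either. Gr\"atzer and Wehrung
\cite{GWrev,GWbox} attach to $A$ and $B$ a family of lattices, the
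\emph{sub-tensor products}. For finite $A$ and $B$, the largest one is
$A\otimes B$. The smallest one is the \emph{box product} $A\bx B$, which
in this case is also the tensor product of R.~Wille \cite{Wi}. Our main
result (Theorem~\ref{T:var}) reads as follows:

\medskip

\emph{A variety of lattices that contains a sub-tensor product of any
two of its finite members is one of $\mathbf{T}$, $\mathbf{D}$, and
$\mathbf{L}$.}

\medskip

These are also the three varieties with the amalgamation property, by a
theorem of A.~Day and J.~Je\v{z}ek \cite{DJ}. As in their proof, we
reach $\mathbf{L}$ through the finite \emph{bounded} lattices (in the
sense of R.~McKenzie), which generate $\mathbf{L}$ by Day \cite{Day77}.
Our constructions use no homomorphic images, so they yield embedding
theorems (Theorem~\ref{T:powers}):

\medskip

\emph{Let $A$ be a finite nondistributive lattice.
\begin{enumerate}
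\item Every finite lower bounded lattice embeds into a tensor power of
$A$. If $A$ is lower bounded, then no other lattice does.
\item Every finite bounded lattice embeds into a box power of $A$. If
$A$ is bounded, then no other lattice does.
\end{enumerate}}

\medskip

So the pentagon alone produces both classes. The closest earlier result
to the first statement is due to V.~B. Repnitski\u{\i} \cite{Re} and
K.~V. Adaricheva \cite{Ad}: a finite lattice is lower bounded iff it
embeds into the subsemilattice lattice of a finite semilattice. The
second statement may be compared with a result of L.~Santocanale and
F.~Wehrung \cite{SW}. They used a box product with $N_5$ to find a
finite bounded lattice outside the variety generated by the
permutohedra. For the diamond, we prove more (Theorem~\ref{T:diamond}):

\medskip

\emph{Every finite lattice is isomorphic to an interval of a tensor
power of $M_3$.}

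\medskip

Sections~\ref{S:tensor} and~\ref{S:bounded} collect the facts we need
about products and about bounded lattices. In Section~\ref{S:glue}, we
show that every sub-tensor product contains the lattice obtained by
linking an atom of one factor to an atom of the other. The argument then
splits into two cases. If meet-semidistributivity fails somewhere, then
repeated linking produces all finite lower bounded lattices; see
Section~\ref{S:lower}. If it never fails, then all the products involved
are box products, and we use them in Section~\ref{S:box} to double
intervals. Section~\ref{S:var} combines the two cases, and it also
treats quasivarieties. The embedding theorems are proved in
Section~\ref{S:powers}. Section~\ref{S:disc} contains an example and
some problems.

\section{Tensor products and box products}\label{S:tensor}

\subsection{The basic concepts}
Lattices are finite unless we say otherwise. Sublattices and
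homomorphisms need not preserve $0$ or $1$. We write $\two=\{0,1\}$ for
the two-element chain, $A^\dd$ for the dual of $A$, and $A^-$ for
$A-\{0\}$. The set of (nonzero) join-irreducible elements of $A$ is
$\J(A)$, and $\J(a)=\{p\in\J(A)\mid p\le a\}$. The lower cover of
$p\in\J(A)$ is $p_*$; the upper cover of a meet-irreducible element $m$
is $m^*$.

A set $H\subseteq A\times B$ is a \emph{bi-ideal}, if each of its rows
$\{x\mid(x,b)\in H\}$ is a nonempty ideal of $A$ and each of its columns
$\{y\mid(a,y)\in H\}$ is a nonempty ideal of $B$. We identify
$A\otimes B$ with the lattice of bi-ideals under inclusion; see
\cite{GLQ,GWrev}. For $a\in A$ and $b\in B$, we have the \emph{box} and
the \emph{pure tensor}
\begin{align*}
 a\bx b&=\{(x,y)\mid x\le a\text{ or }y\le b\},\\
 a\otimes b&=(a\bx0)\cap(0\bx b).
\end{align*}
Both are bi-ideals. The second one is the least bi-ideal containing
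$(a,b)$; it consists of the pairs below $(a,b)$ and the pairs with a
zero coordinate.

A \emph{sub-tensor product} of $A$ and $B$ is a subset of $A\otimes B$
that contains all boxes and is closed under intersection. For finite
lattices, this agrees with the definition in \cite{GWrev}. A sub-tensor
product is a lattice under inclusion, although in general it is not a
sublattice of $A\otimes B$. The \emph{box product} $A\bx B$ consists of
all intersections of boxes.

Up to isomorphism, $\otimes$ and $\bx$ are commutative and associative.
For $\otimes$, this follows from the universal property; for $\bx$, see
\cite{Wi} or \cite[Section~4.4]{GaWi}. We denote the $n$-th powers by
$A^{\otimes n}$ and $A^{\square n}$. The relation ``$x\le a$ or
$y\le b$'' between pairs $(x,y)$ and $(a,b)$ defines a Galois
connection, whose two lattices of closed sets are $A\bx B$ and
$A^\dd\bx B^\dd$. Hence
\begin{equation}\label{E:dual}
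 (A\bx B)^\dd\cong A^\dd\bx B^\dd.
\end{equation}

We record two standard facts.

\begin{lemma}\label{L:ji}\hfill
\begin{enumerate}
\item[(i)] The join-irreducible elements of a sub-tensor product of $A$
and $B$ are the $p\otimes q$ with $p\in\J(A)$ and $q\in\J(B)$. Moreover,
\[
 (p\otimes q)_*=(p\otimes q)-\{(p,q)\}=(p\otimes q)\cap(p_*\bx q_*).
\]
\item[(ii)] $A\otimes B$ is isomorphic to the lattice of those subsets
of $\J(A)\times\J(B)$ in which every row has the form $\J(a)$ and every
column has the form $\J(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A bi-ideal $H$ contains $(x,y)$ iff it contains $\J(x)\times\J(y)$. So
$H$ is determined by its trace on $\J(A)\times\J(B)$, and it is the join
of the $p\otimes q$ that it contains. The second displayed equality is
immediate, and a bi-ideal properly contained in $p\otimes q$ omits
$(p,q)$. This proves (i). Every trace has the form described in (ii).
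Conversely, a set $X$ of that form is the trace of the bi-ideal
$\{(x,y)\mid\J(x)\times\J(y)\subseteq X\}$.
\end{proof}

\subsection{Representation by maps}
Let $A$ be nontrivial. A bi-ideal $H$ is encoded by the map
$f_H\colon A^-\to B$ that sends $s$ to the largest $y$ with
$(s,y)\in H$. In this way, $A\otimes B$ becomes the set of all maps
$f\colon A^-\to B$ satisfying $f(s\vee t)=f(s)\wedge f(t)$, ordered
pointwise. The box $t\bx k$ becomes the map with value $1$ below $t$ and
value $k$ elsewhere.

\begin{lemma}\label{L:sub}
If $A_0$ embeds into $A$ and $B_0$ embeds into $B$, then
$A_0\otimes B_0$ embeds into $A\otimes B$ and $A_0\bx B_0$ embeds into
$A\bx B$.
\end{lemma}

\begin{proof}
By commutativity, we may assume that $A_0=A$ is nontrivial and that
$B_0$ is a sublattice of $B$. Let $f\colon A^-\to B$ be any map. The
least member of $A\otimes B$ above $f$ is the eventual value of its
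\emph{adjustment sequence} $f\le f'\le f''\le\cdots$, where
\[
 f'(s)=\bigvee\Bigl\{\,\bigwedge f[S]\Bigm|
 \varnothing\ne S\subseteq A^-,\ s\le\bigvee S\,\Bigr\}.
\]
Indeed, $f\mapsto f'$ is isotone, and its fixed points are the members
of $A\otimes B$; see \cite[Section~6]{GWtr}. The least member of
$A\bx B$ above $f$ is the meet of the boxes above $f$, that is, the map
\[
 s\longmapsto\bigwedge_{t\ngeq s}\ \bigvee_{r\nleq t}f(r);
\]
compare \cite{GG}. Both formulas use only nonempty joins and meets of
values of $f$. So, for a map with values in $B_0$, they give the same
results in $B_0$ as in $B$. In both products, meets are pointwise and
joins are closures of pointwise joins. The lemma follows.
\end{proof}

Let $N_5=\{0,\pa,\pb,\pc,1\}$, with $\pc<\pa$. A member $f$ of
$N_5\otimes K$ is determined by the triple
$(x,y,z)=(f(\pa),f(\pb),f(\pc))$. This gives two descriptions due to
Gr\"atzer and Wehrung, see \cite{GWbox,GWsur}:
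\begin{align}
 N_5\otimes K&=\{(x,y,z)\in K^3\mid y\wedge z\le x\le z\},
 \label{E:Nten}\\
 N_5\bx K&=\{(x,y,z)\in K^3\mid x=z\wedge(x\vee y)\}.\label{E:Nbox}
\end{align}
The first one restates the condition on $f$. For the second, note that
the boxes $\pa\bx k$, $\pb\bx k$, $\pc\bx k$ are the triples $(1,k,1)$,
$(k,1,k)$, $(k,k,1)$. Their meets, which include the remaining boxes,
are exactly the triples $(z\wedge w,y,z)$ with $y\le w$. This yields
\eqref{E:Nbox}, and it shows that the join in $N_5\bx K$ is
\begin{equation}\label{E:Njoin}
 (x,y,z)\vee(x',y',z')=
 \bigl((z\vee z')\wedge(x\vee y\vee x'\vee y'),\ y\vee y',\ z\vee z'\bigr).
\end{equation}

\subsection{Meet-semidistributive products}
A lattice satisfies \SD, if $x\wedge y=x\wedge z$ implies that
$x\wedge y=x\wedge(y\vee z)$.

\begin{lemma}\label{L:SD}
If a sub-tensor product $C$ of $A$ and $B$ satisfies \SD, then
$C=A\bx B$.
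\end{lemma}

\begin{proof}
It suffices to show that every meet-irreducible element $H$ of $C$ is a
box. Let $(p,q)$ be a minimal element of $H^*-H$. Since $H$ is a
bi-ideal, $p$ and $q$ are join-irreducible. Choose $m\ge p_*$ maximal
with $p\nleq m$, and $n\ge q_*$ maximal with $q\nleq n$. Then
\[
 (p\otimes q)\cap H=(p\otimes q)_*=(p\otimes q)\cap(m\bx n).
\]
By \SD, the join $H\vee(m\bx n)$ omits $(p,q)$, so it does not contain
$H^*$. Therefore, $m\bx n\subseteq H$.

Suppose that $(x,y)\in H$, with $x\nleq m$ and $y\nleq n$. Since
$(m,y)\in H$, we get $(x\vee m,y)\in H$. Since $(x\vee m,n)\in H$, we
get $(x\vee m,y\vee n)\in H$. By the choice of $m$ and $n$, this pair is
above $(p,q)$, a contradiction. So $H=m\bx n$.
\end{proof}

For $K=N_5$, the triple $(\pc,\pb,\pa)$ belongs to \eqref{E:Nten} but
not to \eqref{E:Nbox}. So we recover a known fact:

\begin{corollary}\label{C:N5N5}
$N_5\otimes N_5$ fails \SD.
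\end{corollary}

\section{Bounded lattices}\label{S:bounded}

A finite lattice $L$ is \emph{lower bounded}, if it is the image of a
finitely generated free lattice under a homomorphism in which every
element of $L$ has a least preimage. It is \emph{bounded}, if both $L$
and $L^\dd$ are lower bounded. For instance, $N_5$ is bounded. For $p$,
$q\in\J(L)$, write $p\mathrel{D}q$, if $p\ne q$ and some $x\in L$
satisfies $p\le q\vee x$ and $p\nleq q_*\vee x$. The following results
can be found in Chapter~2 of R.~Freese, J.~Je\v{z}ek, and J.~B. Nation
\cite{FJN}.

\begin{proposition}\label{P:LB}
Let $L$ be a finite lattice.
\begin{enumerate}
\item[(i)] $L$ is lower bounded iff the relation $D$ has no cycle. In
this case, all sublattices of $L$ are lower bounded.
\item[(ii)] Let $p\in\J(L)$, with $p\le x\vee y$, $p\nleq x$, and
$p\nleq y$. Then there is a nonempty set $I\subseteq\J(L)$ such that
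$p\le\bigvee I\le x\vee y$ and $p\mathrel{D}q$, for all $q\in I$.
\end{enumerate}
\end{proposition}

Let $I=[u,v]$ be an interval of $L$. Day's \emph{doubling} of $I$ can be
written as the following subposet of $L\times\two$:
\[
 L[I]=\{(x,0)\mid x\le v\text{ or }x\ngeq u\}\cup\{(x,1)\mid x\ge u\}.
\]
Meets in $L[I]$ are componentwise. So are joins, with one exception: if
$x\vee y\ge u$ and $x\vee y\nleq v$, then $(x,0)\vee(y,0)=(x\vee y,1)$.
In particular, the projection onto $L$ is a homomorphism.

\begin{proposition}[Day \cite{Day77,Day79}]\label{P:Day}\hfill
\begin{enumerate}
\item[(i)] A finite lattice is bounded iff it is obtained from the
one-element lattice by a sequence of doublings of intervals.
\item[(ii)] The finite bounded lattices generate the variety
$\mathbf{L}$.
\end{enumerate}
\end{proposition}

The next result is needed only for the converse statements in
Theorem~\ref{T:powers}.

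\begin{proposition}\label{P:pres}
If $A$ and $B$ are lower bounded, then so is $A\otimes B$. If $A$ and
$B$ are bounded, then so is $A\bx B$.
\end{proposition}

\begin{proof}
By Gr\"atzer and Wehrung \cite{GWtr}, a finite lattice is lower bounded
iff its tensor product with every (possibly infinite) lattice with zero
is a lattice. The first statement follows by associativity, as noted in
\cite[Section~8]{We}.

For the second statement, compare \cite{SW}; we include the short proof.
Let $(p\otimes q)\mathrel{D}(p'\otimes q')$ in $A\bx B$, with witness
$X$. Then $(p'\otimes q')_*\vee X$ is contained in a box $m\bx n$
omitting $(p,q)$. We may take $m$ and $n$ maximal with $p\nleq m$ and
$q\nleq n$. This box omits $(p',q')$, since otherwise it would contain
$(p'\otimes q')\vee X$. It contains $(p'_*,q')$. Hence $p'\nleq m$ and
$p'_*\le m$, so $p\le p'\vee m$ and $p\nleq p'_*\vee m$. Thus $p=p'$ or
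$p\mathrel{D}p'$. Similarly, $q=q'$ or $q\mathrel{D}q'$. So a $D$-cycle
in $A\bx B$ gives a $D$-cycle in $A$ or in $B$. Now apply
Proposition~\ref{P:LB}(i) and \eqref{E:dual}.
\end{proof}

\section{Tensorial classes}\label{S:glue}

\begin{definition}
A class $\K$ of finite lattices is \emph{tensorial}, if it is closed
under sublattices and isomorphic copies, and it contains at least one
sub-tensor product of $A$ and $B$, for all $A$, $B\in\K$.
\end{definition}

Let $p$ be an atom of $A$ and let $q$ be an atom of $B$. The \emph{link}
of $A$ and $B$ at $p$ and $q$ is the poset
\[
 G=\{(a,b)\in A\times B\mid p\le a\text{ iff }q\le b\}.
\]
It contains $(1,1)$ and is closed under meets, so it is a lattice. For
geometric lattices, this is the parallel connection of matroids.

\begin{lemma}\label{L:link}
In every sub-tensor product $C$ of $A$ and $B$, the principal ideal
generated by $p\bx q$ is isomorphic to $G$. Hence a tensorial class is
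closed under links.
\end{lemma}

\begin{proof}
Apart from the pairs with a zero coordinate, $p\bx q$ consists of the
pairs $(x,q)$ and $(p,y)$. So a bi-ideal $H\subseteq p\bx q$ is
determined by the largest $a$ with $(a,q)\in H$ and the largest $b$ with
$(p,b)\in H$. Both $p\le a$ and $q\le b$ say that $(p,q)\in H$. Thus
$H\mapsto(a,b)$ is an order-embedding of the ideal into $G$.

Let $(a,b)\in G$. If $p\le a$, then $(a,b)$ is the image of
$(p\bx q)\cap(a\otimes b)$. If $p\nleq a$, then it is the image of
$(p\bx q)\cap(a\bx b)$. Both sets are intersections of boxes, so they
belong to $C$.
\end{proof}

\begin{lemma}\label{L:basic}
A tensorial class $\K$ with a nondistributive member contains $N_5$ and
is closed under finite direct products.
\end{lemma}

\begin{proof}
The class contains $N_5$ or $M_3$. In the second case, let $p$, $r$, $s$
be the atoms of $M_3$, and link two copies of $M_3$ at $p$. In the link,
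$(r,0)\vee(s,s)=(1,1)$ and $(r,r)\wedge(s,s)=(0,0)$. These five elements
form a pentagon. So $N_5\in\K$, and therefore $\two^2\in\K$.

Let $K\in\K$, and let $e$, $e'$ be the atoms of $\two^2$. A bi-ideal $H$
of $\two^2\times K$ is determined by $(f_H(e),f_H(e'))$, and every pair
$(k,k')\in K^2$ arises from $H=(e\bx k')\cap(e'\bx k)$. So the only
sub-tensor product of $\two^2$ and $K$ is isomorphic to $K^2$, and
$K^2\in\K$.

Finally, let $A$, $B\in\K$ be nontrivial, and let $C\in\K$ be a
sub-tensor product of $A$ and $B$. The maps $a\mapsto a\otimes1$ and
$b\mapsto1\otimes b$ are lattice embeddings into $C$. So $A\times B$
embeds into $C^2$.
\end{proof}

\section{Links and lower bounded lattices}\label{S:lower}

In this section, $\K$ is a tensorial class with a member that fails \SD.
Such a member is not distributive, so Lemma~\ref{L:basic} applies.

For an upward closed subset $U$ of a lattice $K$, put
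\[
 K^U=\{(x,\eps)\in K\times\two\mid x\in U\text{ implies that }\eps=1\}.
\]
This is the lattice $K$ with the hereditary set $K-U$ doubled. Meets are
componentwise. The join of $(x,\eps)$ and $(y,\delta)$ has first
coordinate $x\vee y$; its second coordinate is $1$ iff $\eps=1$, or
$\delta=1$, or $x\vee y\in U$. Consequently, if $K_0$ is a sublattice of
$K$, then $K_0^{U\cap K_0}$ is a sublattice of $K^U$. If $0\notin U$,
then $(0,1)$ is an atom of $K^U$.

\begin{lemma}\label{L:gates}
Let $n\ge1$. For $1\le i\le n$, let $p_i$ be an atom of $K_i\in\K$, and
let $K=K_1\times\dots\times K_n$. Then $K^U\in\K$ in each of the
following cases:
\begin{enumerate}
\item[(i)] $U=\{x\in K\mid p_i\le x_i,\text{ for some }i\}$;
\item[(ii)] $n=2$ and
$U=\{x\in K\mid p_1\le x_1\text{ and }p_2\le x_2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $n=1$. Link $K_1$ and $N_5$ at $p_1$ and $\pb$. The elements of
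the link above $(0,\pc)$ are the pairs $(x,\pc)$ and $(x,\pa)$ with
$x\notin U$, and the pairs $(x,1)$ with $x\in U$. Replacing $\pc$ by $0$
and $\pa$ by $1$, we obtain an isomorphism of this filter with $K^U$.

For $n>1$, take the lattice already constructed for $K_1$, \dots,
$K_{n-1}$ and the one constructed for $K_n$, and link them at their
atoms $(0,1)$. This identifies the two coordinates $\eps$, so the result
is $K^U$.

(ii) Choose a member of $\K$ with elements $x$, $y$, $z$ such that
\[
 d=x\wedge y=x\wedge z<x\wedge(y\vee z).
\]
Let $p$ be an atom of the interval $[d,1]$ below $x\wedge(y\vee z)$.
Then $p\nleq y$, $p\nleq z$, and $p\le y\vee z$. So
$\{y\wedge z,y,z,y\vee z\}$ is a copy of $\two^2$ in $[d,1]$, and only
its unit is above $p$. Apply (i) to $[d,1]$ and $p$, and restrict to
this copy. We find that $\K$ contains the seven-element lattice
\[
 E=\{(\delta_1,\delta_2,\eps)\in\two^3\mid
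 \delta_1\wedge\delta_2\le\eps\}.
\]
Link $E$ and $K_1$ at $(1,0,0)$ and $p_1$. This replaces the coordinate
$\delta_1$ by an element $x_1\in K_1$, where $\delta_1=1$ iff
$p_1\le x_1$. The triple $(x_1,\delta_2,\eps)=(0,1,0)$ is an atom of the
resulting lattice. Linking with $K_2$ at this atom and $p_2$, we obtain
$K^U$.
\end{proof}

Call a sequence $w_1$, \dots, $w_n$ in a lattice $L$ an \emph{acyclic
generating sequence}, if every nonzero element of $L$ is a join of some
of its terms, and the following holds: whenever $w_i\le x\vee y$,
$w_i\nleq x$, and $w_i\nleq y$, some nonempty subset of
$\{w_1,\dots,w_{i-1}\}$ has a join $v$ with $w_i\le v\le x\vee y$.

A lower bounded lattice has such a sequence. Indeed, by
Proposition~\ref{P:LB}, we can take a list of $\J(L)$ in which $q$
precedes $p$ whenever $p\mathrel{D}q$.

\begin{proposition}\label{P:lower}
Every finite lattice $L$ with an acyclic generating sequence belongs to
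$\K$. In particular, $\K$ contains all finite lower bounded lattices.
\end{proposition}

\begin{proof}
For $w\in L$, let $\chi_w\colon L\to\two$ be the characteristic function
of the filter $[w,1]$; it preserves meets. Call $w$ \emph{detected}, if
there are a lattice $K\in\K$, an atom $p$ of $K$, and a homomorphism
$h\colon L\to K$ such that $p\le h(x)$ iff $w\le x$, for all $x\in L$.

We first make an observation. Let $h\colon L\to K$ be a homomorphism,
and let $U\subseteq K^-$ be upward closed, with $K^U\in\K$. Assume that,
for all $x$, $y\in L$,
\begin{enumerate}
\item[(a)] $h(x)\in U$ implies that $w\le x$;
\item[(b)] $w\le x\vee y$, $w\nleq x$, and $w\nleq y$ imply that
$h(x\vee y)\in U$.
\end{enumerate}
Then $x\mapsto(h(x),\chi_w(x))$ maps $L$ into $K^U$, by (a), and it
preserves meets. By (a), (b), and the description of joins in $K^U$, it
preserves joins. So $w$ is detected, by the atom $(0,1)$.

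Let $v_1$ and $v_2$ be detected, by $h_1$ and $h_2$. Take
$h=(h_1,h_2)$, and take $U$ as in Lemma~\ref{L:gates}(ii). Then
$h(x)\in U$ iff $v_1\vee v_2\le x$. By the observation, $v_1\vee v_2$ is
detected.

Now we prove, by induction on $i$, that $w_i$ is detected. Let $v_1$,
\dots, $v_k$ be those joins of nonempty subsets of
$\{w_1,\dots,w_{i-1}\}$ that lie above $w_i$. If $k=0$, then
$\chi_{w_i}$ is itself a homomorphism into $\two\in\K$. Otherwise, each
$v_j$ is detected, by some $h_j$. Take $h=(h_1,\dots,h_k)$, and take $U$
as in Lemma~\ref{L:gates}(i). Then $h(x)\in U$ iff $v_j\le x$, for some
$j$. So (a) holds for $w=w_i$, and (b) holds because the sequence is
acyclic.

The homomorphisms detecting $w_1$, \dots, $w_n$ separate the elements of
$L$. Hence $L$ embeds into a finite direct product of members of $\K$,
and $L\in\K$.
\end{proof}

\section{Box products and doubling}\label{S:box}

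In this section, $\K$ is a class of finite lattices that contains $N_5$
and is closed under sublattices, isomorphic copies, and box products. By
\eqref{E:dual}, the class of duals of members of $\K$ has the same
properties. We shall prove that $\K$ is closed under doubling intervals.
We start with a way to construct homomorphisms into $N_5\bx K$.

\begin{lemma}\label{L:hom}
Let $f$, $g\colon L\to K$ be homomorphisms. Let $\alpha\colon L\to K$
preserve binary meets, and let $\beta\colon L\to K$ preserve binary
joins. Assume that, pointwise,
\[
 \alpha=g\wedge\beta\quad\text{and}\quad\beta=\alpha\vee f.
\]
Then $(\alpha,f,g)$ is a homomorphism from $L$ into $N_5\bx K$.
\end{lemma}

\begin{proof}
Since $\alpha=g\wedge(\alpha\vee f)$, the values lie in $N_5\bx K$.
Meets are preserved, since they are componentwise. By \eqref{E:Njoin},
the join of the images of $x$ and $y$ has first coordinate
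\[
 g(x\vee y)\wedge(\beta(x)\vee\beta(y))
 =g(x\vee y)\wedge\beta(x\vee y)=\alpha(x\vee y),
\]
and its other coordinates are $f(x\vee y)$ and $g(x\vee y)$.
\end{proof}

\begin{lemma}\label{L:test}
Let $L\in\K$ and $u\in L$. Then there are $A\in\K$, $p\in\J(A)$, and a
homomorphism $\varphi\colon L\to A$ such that $p\le\varphi(x)$ iff
$u\le x$, for all $x\in L$.
\end{lemma}

\begin{proof}
For $u=0$, take $A=\two$ and the constant map with value $p=1$. For
$u\in\J(L)$, take the identity map. It remains to pass from $u_1$ and
$u_2$, with data $A_i$, $p_i$, $\varphi_i$, to $u_1\vee u_2$. Put
$K=A_1\bx A_2$, and define homomorphisms $f$, $g\colon L\to K$ by
\[
 f(x)=\varphi_1(x)\otimes1,\qquad g(x)=1\otimes\varphi_2(x).
\]
By Lemma~\ref{L:hom}, with $\alpha=f\wedge g$ and $\beta=f$, the map
$\varphi=(f\wedge g,f,g)$ is a homomorphism into $A=N_5\bx K$. The
element $p=\pa\otimes(p_1\otimes p_2)$ is join-irreducible in $A$, by
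Lemma~\ref{L:ji}. Finally, $p\le\varphi(x)$ iff
$p_1\otimes p_2\le f(x)\wedge g(x)$, that is, iff $u_1\le x$ and
$u_2\le x$.
\end{proof}

\begin{proposition}\label{P:double}
If $L\in\K$ and $I$ is an interval of $L$, then $L[I]\in\K$. Hence $\K$
contains all finite bounded lattices.
\end{proposition}

\begin{proof}
Let $I=[u,v]$. Lemma~\ref{L:test} and its dual provide $A$, $B\in\K$, a
join-irreducible $p\in A$, a meet-irreducible $m\in B$, and
homomorphisms $\varphi\colon L\to A$ and $\psi\colon L\to B$ such that
\[
 p\le\varphi(x)\ \text{ iff }\ u\le x,\qquad
 \psi(x)\le m\ \text{ iff }\ x\le v.
\]
Write $p_0=p_*$, $p_1=p$, $m_0=m$, $m_1=m^*$, and put $K=A\bx B$. For
$a\in A$ and $b\in B$, define the following elements of $K$, the last
one only for $b\ge m_0$:
\begin{align*}
 R(a)&=(0\bx m_1)\cap(a\bx m_0)=(1\otimes m_0)\cup(a\otimes m_1),\\
 S(b)&=(p_1\bx0)\cap(p_0\bx b)=(p_0\otimes1)\cup(p_1\otimes b),\\
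 T(b)&=(p_1\bx m_0)\cap(p_0\bx b)
      =(1\otimes m_0)\cup(p_0\otimes1)\cup(p_1\otimes b).
\end{align*}
The intersections show that $R$, $S$, $T$ preserve meets, and the unions
show that they preserve joins. The map $R$ is one-to-one, since
$(a',m_1)\in R(a)$ iff $a'\le a$.

Both $R(a)$ and $T(b)$ contain $1\otimes m_0$. The other pairs $(a',b')$
of $R(a)$ satisfy $0<a'\le a$, $b'\le m_1$, and $b'\nleq m_0$. Such a
pair belongs to $T(b)$ iff $a'\le p_0$, or $a'\le p_1$ and $b'\le b$.
Therefore,
\begin{equation}\label{E:RT}
 R(a)\cap T(b)=
 \begin{cases}
  R(a\wedge p_0),&\text{if }b=m_0;\\
  R(a\wedge p_1),&\text{if }b\ge m_1.
 \end{cases}
\end{equation}

Define four maps from $L[I]$ to $K$:
\begin{align*}
 f(x,\eps)&=S(\psi(x)),&
 \alpha(x,\eps)&=R(\varphi(x)\wedge p_\eps),\\
 g(x,\eps)&=R(\varphi(x)),&
 \beta(x,\eps)&=T(\psi(x)\vee m_\eps).
\end{align*}
We verify the hypotheses of Lemma~\ref{L:hom}. Clearly, $f$ and $g$ are
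homomorphisms and $\alpha$ preserves meets.

\emph{$\beta$ preserves joins.} This is clear for componentwise joins.
In the exceptional case, $(x,0)\vee(y,0)=(x\vee y,1)$ and
$x\vee y\nleq v$. Then $\psi(x\vee y)\nleq m$, so
$\psi(x\vee y)\vee m_0=\psi(x\vee y)\vee m_1$, as required.

\emph{$\alpha=g\wedge\beta$.} If $\eps=1$, or if $\eps=0$ and $x\le v$,
this follows directly from \eqref{E:RT}. Let $\eps=0$ and $x\nleq v$.
Then \eqref{E:RT} gives the value $R(\varphi(x)\wedge p_1)$ for
$g\wedge\beta$. Since $(x,0)\in L[I]$, we have $u\nleq x$, so
$p\nleq\varphi(x)$. Hence $\varphi(x)\wedge p_1=\varphi(x)\wedge p_0$.

\emph{$\beta=\alpha\vee f$.} We know that $\alpha\le\beta$, and
$f\le\beta$ is obvious. Let $H$ be a bi-ideal containing
$\alpha(x,\eps)$ and $f(x,\eps)$. Then $H$ contains $(1,m_0)$,
$(p_0,1)$, and $(p_1,\psi(x))$. It also contains $(p_1,m_\eps)$: this is
clear for $\eps=0$, while for $\eps=1$ we have $u\le x$, and so
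$\alpha(x,1)=R(p_1)$. Thus $H$ contains $(p_1,\psi(x)\vee m_\eps)$, and
therefore all of $\beta(x,\eps)$.

So $(\alpha,f,g)$ is a homomorphism from $L[I]$ into $N_5\bx K$. For
$x\in I$, it separates $(x,0)$ from $(x,1)$, because
$R(p_0)\ne R(p_1)$. Together with the projection onto $L$, it embeds
$L[I]$ into $L\times(N_5\bx K)$. This lattice belongs to $\K$, by
Lemma~\ref{L:basic}. The last statement follows from
Proposition~\ref{P:Day}(i).
\end{proof}

\section{Varieties and quasivarieties}\label{S:var}

We can now combine the two cases.

\begin{theorem}\label{T:class}
Let $\K$ be a tensorial class with a nondistributive member. Then $\K$
contains all finite bounded lattices. If $\K$ is closed under
$\otimes$, then it contains all finite lower bounded lattices.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:basic}, $N_5\in\K$. If some member of $\K$ fails \SD,
then $\K$ contains all finite lower bounded lattices, by
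Proposition~\ref{P:lower}. By Corollary~\ref{C:N5N5}, this is the case
whenever $\K$ is closed under $\otimes$. If all members of $\K$ satisfy
\SD, then $\K$ is closed under box products, by Lemma~\ref{L:SD}, and
Proposition~\ref{P:double} applies.
\end{proof}

The next theorem solves Problem~1 of \cite{GWmod}.

\begin{theorem}\label{T:var}
For a variety $\mathbf{V}$ of lattices, the following are equivalent:
\begin{enumerate}
\item[(i)] $\mathbf{V}$ is one of $\mathbf{T}$, $\mathbf{D}$, and
$\mathbf{L}$.
\item[(ii)] $A\otimes B\in\mathbf{V}$, for all finite $A$,
$B\in\mathbf{V}$.
\item[(iii)] $A\bx B\in\mathbf{V}$, for all finite $A$,
$B\in\mathbf{V}$.
\item[(iv)] $\mathbf{V}$ contains some sub-tensor product of $A$ and
$B$, for all finite $A$, $B\in\mathbf{V}$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $A$ and $B$ are distributive, then so is $A\otimes B$, see \cite{Fr},
and $A\otimes B=A\bx B$, by Lemma~\ref{L:SD}. So (i) implies (ii) and
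(iii), and each of these implies (iv).

Assume (iv). Then the finite members of $\mathbf{V}$ form a tensorial
class. If $\mathbf{V}$ is neither $\mathbf{T}$ nor $\mathbf{D}$, this
class contains $M_3$ or $N_5$. By Theorem~\ref{T:class}, it contains all
finite bounded lattices. So $\mathbf{V}=\mathbf{L}$, by
Proposition~\ref{P:Day}(ii).
\end{proof}

If infinite factors are allowed, the conclusion extends to
quasivarieties. For arbitrary lattices $A$ and $B$ with zero, let
$A\mathbin{\bar\otimes}B$ denote the lattice of all bi-ideals of
$A\times B$. The next proof unfolds the join-covers of a lattice into an
infinite acyclic system; a similar unfolding is used by F.~Wehrung and
M.~V. Semenova \cite{WS}.

\begin{theorem}\label{T:quasi}
Let $\mathbf{Q}$ be a quasivariety of lattices that contains
$A\mathbin{\bar\otimes}B$, for all $A$, $B\in\mathbf{Q}$ with zero. Then
$\mathbf{Q}$ is one of $\mathbf{T}$, $\mathbf{D}$, and $\mathbf{L}$.
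\end{theorem}

\begin{proof}
The only subquasivarieties of $\mathbf{D}$ are $\mathbf{T}$ and
$\mathbf{D}$, so assume that $\mathbf{Q}\nsubseteq\mathbf{D}$. The
finite members of $\mathbf{Q}$ form a tensorial class containing
$N_5\otimes N_5$, so Proposition~\ref{P:lower} applies to this class.

Let $L$ be a finite lattice. Call $X\subseteq L\times\omega$
\emph{closed}, if $(x,n+1)$, $(y,n+1)\in X$ and $z\le x\vee y$ imply
that $(z,n)\in X$. The closed sets form an algebraic lattice $C$. The
map $x\mapsto[0,x]\times\omega$ is a lattice embedding of $L$ into $C$.

The closed subsets of $L\times\{0,\dots,k\}$ form a finite principal
ideal $C_k$ of $C$. List the closures of the points $(z,n)$, $n\le k$,
in order of decreasing $n$. A point $(z,n)$ of $X\vee Y$ outside
$X\cup Y$ lies in the closure of at most two points of $X\vee Y$ with
second coordinate $n+1$. So our list is an acyclic generating sequence
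of $C_k$, and $C_k\in\mathbf{Q}$.

The directed union $C'=\bigcup_kC_k$ therefore belongs to $\mathbf{Q}$.
It is the set of compact elements of $C$, so
$C\cong\Id C'\cong\two\mathbin{\bar\otimes}C'\in\mathbf{Q}$. Hence
$\mathbf{Q}$ contains every finite lattice. A quasi-identity that fails
in some lattice also fails in a finite one, namely, in the MacNeille
completion of the poset of values of its subterms. So
$\mathbf{Q}=\mathbf{L}$.
\end{proof}

\section{Tensor powers}\label{S:powers}

\begin{theorem}\label{T:powers}
Let $A$ be a finite nondistributive lattice, and let $L$ be a finite
lattice.
\begin{enumerate}
\item[(i)] If $L$ is lower bounded, then $L$ embeds into
$A^{\otimes n}$, for some $n$. The converse holds if $A$ is lower
bounded.
\item[(ii)] If $L$ is bounded, then $L$ embeds into $A^{\square n}$, for
some $n$. The converse holds if $A$ is bounded.
\end{enumerate}
\end{theorem}

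\begin{proof}
By Lemma~\ref{L:sub} and associativity, the lattices that embed into
some $A^{\otimes n}$ form a class closed under sublattices and
$\otimes$. Likewise, those that embed into some $A^{\square n}$ form a
class closed under sublattices and $\bx$. Apply Theorem~\ref{T:class} to
these two classes. The converses follow from
Propositions~\ref{P:LB}(i) and~\ref{P:pres}.
\end{proof}

We turn to the diamond. A \emph{line} of $\{0,1,2\}^n$ is a set of three
points that agree in all coordinates but one. Call a subset
\emph{closed}, if it contains every line that it meets in at least two
points. By Lemma~\ref{L:ji} and induction, $M_3^{\otimes n}$ is the
lattice of closed subsets of $\{0,1,2\}^n$.

\begin{theorem}\label{T:diamond}
Every finite lattice $L$ is isomorphic to an interval of
$M_3^{\otimes n}$, where $n=|L|^2+3|L|+1$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the set of all triples
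$\gamma=(\gamma_0,\gamma_1,\gamma_2)\in L^3$ with
$\gamma_2=\gamma_0\vee\gamma_1$, and let $\Sigma=\{0,1,2\}\times L$. We
write the points of $\{0,1,2\}^n$ as $(k;v)$, where $k\in\{0,1,2\}$ and
$v$ is a vector indexed by the disjoint union of $\Gamma$ and $\Sigma$.
Let $e_\gamma$ and $e_\sigma$ denote the unit vectors.

We define a set $Y$ of points, each with a \emph{label} in $L$. For
$\sigma=(k,x)\in\Sigma$, the set $Y$ contains $(k;e_\sigma)$, with label
$x$. For $\gamma\in\Gamma$, $k\in\{0,1,2\}$, and $\sigma=(k,\gamma_k)$,
it contains
\begin{align*}
 &(k;e_\gamma)\text{ and }(k;e_\gamma+e_\sigma),
 &&\text{with label }\gamma_k;\\
 &(k;e_\gamma+2e_\sigma)\text{ and }(k;2e_\gamma+e_\sigma),
 &&\text{with label }0.
\end{align*}
With the same notation, and with $j$ running through $\{0,1,2\}$, the
following lines lie in $Y$:
\begin{enumerate}
\item[(a)] the points $(j;e_\gamma)$, with labels $\gamma_0$,
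$\gamma_1$, $\gamma_2$;
\item[(b)] the points $(k;e_\gamma+je_\sigma)$, with labels $\gamma_k$,
$\gamma_k$, $0$;
\item[(c)] the points $(k;je_\gamma+e_\sigma)$, with labels $\gamma_k$,
$\gamma_k$, $0$.
\end{enumerate}

No other line meets $Y$ twice. To see this, take two points of $Y$ that
differ in exactly one coordinate, and note that distinct unit vectors
differ in two. If the points differ in $k$, then their $\Sigma$-part is
zero, because a nonzero $\Sigma$-part determines $k$. So they lie on a
line (a). If they differ in a $\Sigma$-coordinate, then their common
$\Gamma$-part is not zero, since their $\Sigma$-parts would then be
distinct unit vectors. Nor is it $2e_\gamma$, which occurs only once for
each $k$. So it is some $e_\gamma$, and they lie on a line (b). If they
differ in the coordinate $\gamma\in\Gamma$, then their common
$\Sigma$-part is neither zero nor $2e_\sigma$, since their
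$\Gamma$-parts would then be distinct unit vectors. So it is some
$e_\sigma$. One of the points has a nonzero coordinate $\gamma$, whence
$\sigma=(k,\gamma_k)$, and they lie on a line (c).

For $x\in L$, let $Y_x$ be the set of points of $Y$ with label at most
$x$. On each of the lines (a)--(c), every label is below the join of the
other two. So $Y_x$ is closed. Since every element of $L$ is a label,
$x\mapsto Y_x$ is an order-embedding of $L$ into the interval $[Y_0,Y]$.

Now let $X$ be closed, with $Y_0\subseteq X\subseteq Y$, and let
$x\ne0$. On a line with labels $x$, $x$, $0$, in any order, $X$ contains
both points labeled $x$ or neither. The lines (b) and (c) connect every
point $(k;v)$ labeled $x$ to $(k;e_{(k,x)})$. The lines (a) for
$\gamma=(x,0,x)$ and $\gamma=(0,x,x)$ connect the three values of $k$.
So $X$ contains all points labeled $x$ or none of them.

Let $I$ be the set of labels of points of $X$. The lines (a) for
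$\gamma=(x,y,x\vee y)$ show that $I$ is closed under joins. Those for
$\gamma=(x,z,x)$, with $z\le x$, show that $I$ is hereditary. Hence
$I=[0,x]$, for some $x\in L$, and $X=Y_x$.
\end{proof}

By Lemma~\ref{L:sub}, we obtain:

\begin{corollary}\label{C:M3}
If a finite lattice $A$ contains $M_3$, then every finite lattice embeds
into a tensor power of $A$.
\end{corollary}

\section{Discussion}\label{S:disc}

Theorem~\ref{T:powers} and Corollary~\ref{C:M3} might suggest that the
tensor powers of $A$ contain all finite lattices as soon as $A$ is not
lower bounded. This is false.

\begin{example}\label{E:Co4}
Let $A$ be the lattice of convex subsets of the chain $1<2<3<4$. It is
not lower bounded, because $\{2\}\mathrel{D}\{3\}\mathrel{D}\{2\}$. We
claim that no $A^{\otimes n}$ contains $M_3$.

By Lemma~\ref{L:ji}, $A^{\otimes n}$ is the lattice of subsets of
$\{1,2,3,4\}^n$ that are convex along every line parallel to an axis.
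Let the \emph{weight} of a point be the number of its coordinates in
$\{2,3\}$. If a point lies strictly between two others on such a line,
then neither of them has greater weight, and at least one has smaller
weight.

Suppose that $A^{\otimes n}$ contains a copy of $M_3$, with bounds
$O\subset I$. Let $k$ be the least weight of a point of $I-O$, and let
$W$ be the set of points of weight at most $k$. Take $X$, $X'\in[O,I]$.
If a point of $W$ lies strictly between two points of $X\cup X'$, then
one of the two is in $O$, so the point is in $X$ or in $X'$. By
induction on the generation of the join,
$(X\vee X')\cap W=(X\cup X')\cap W$. Thus $X\mapsto X\cap W$ is a
nonconstant homomorphism from $M_3$ into a distributive lattice, which
is impossible.
\end{example}

\begin{problem}
Characterize the finite lattices $A$ such that every finite lattice
embeds into a tensor power of $A$.
\end{problem}

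Consider the classes of finite lattices that are closed under
sublattices, isomorphic copies, and $\otimes$, and that have a
nondistributive member. By Theorem~\ref{T:class} and
Proposition~\ref{P:pres}, the lower bounded lattices form the least one.
Example~\ref{E:Co4} gives a larger one that still omits $M_3$.

\begin{problem}
Are there only finitely many such classes?
\end{problem}

The proof of Theorem~\ref{T:diamond} does not carry over to box
products, since the sets $Y_x$ need not be intersections of boxes.

\begin{problem}
Does every finite lattice embed into a box power of $M_3$?
\end{problem}

\end{document}
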